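\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bip}[2]{\langle #1,#2\rangle_{\partial\Omega}}
\numberwithin{equation}{section}

\title[Self-adjointness of the $\overline\partial$-Robin Laplacian]{A short proof of the self-adjointness\\ of the $\overline\partial$-Robin Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
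We give a short proof of Duran's theorem that, in a bounded $\mathcal C^2$ planar domain, the Laplacian with the boundary condition $2\bar\nu\partial_{\bar z}u+au=0$, $a>0$, is self-adjoint on functions with $u,\partial_{\bar z}u\in H^1$ and has compact resolvent. One choice of test function shows that the left-hand side of the boundary condition, extended to the interior, solves a Dirichlet problem with datum in $H^{-1}$. This replaces the regularity theory of Dirac operators, the Cauchy integrals, and the curvature identity of the original proof. We also deduce the known properties of the eigenvalues and the resolvent limits as $a\to0^+$ and $a\to+\infty$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^2\equiv\C$ be a bounded domain with $\mathcal C^2$ boundary, not necessarily simply connected. This note concerns the problem
\begin{equation}\label{eq:problem}
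\begin{cases}
-\Delta u=f & \text{in }\Omega,\\
2\bar\nu\partial_{\bar z}u+au=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
for $a>0$ and $f\in L^2(\Omega)$. Here $\partial_{\bar z}=\frac12(\partial_1+i\partial_2)$, and $\nu=\nu_1+i\nu_2$ is the outer unit normal, read as a complex number.

Integration by parts attaches to \eqref{eq:problem} the sesquilinear form
\begin{equation}\label{eq:form}
B_a(u,v):=4\int_\Omega\partial_{\bar z}u\,\overline{\partial_{\bar z}v}+a\int_{\partial\Omega}u\,\overline v.
\end{equation}
Its natural domain is the space $E(\Omega)$ of functions $u\in L^2(\Omega)$ with $\partial_{\bar z}u\in L^2(\Omega)$ and trace in $L^2(\partial\Omega)$; see Section~\ref{sec:space}. We call $u\in E(\Omega)$ a \emph{weak solution} of \eqref{eq:problem} if
\begin{equation}\label{eq:weak}
B_a(u,v)=\int_\Omega f\,\overline v
\end{equation}
for all $v\in\mathcal C^\infty(\overline\Omega)$ or, equivalently by density, for all $v\in H^1(\Omega)$. Unlike the usual Robin form, $B_a$ does not control the gradient, as the functions $z^n$ in the unit disk show. The main difficulty is therefore to prove that weak solutions belong to $H^1(\Omega)$.

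\subsection{Notation}

All functions are complex valued. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$, and add the subscript $\partial\Omega$ for those of $L^2(\partial\Omega)$. Scalar products are linear in the first entry. The norm of a bounded operator in $L^2(\Omega)$ is also written $\|\cdot\|$. Constants $C$ depend only on $\Omega$, and constants $C_\lambda$ only on $\Omega$ and $\lambda$. To avoid factors of $2$, we set
\[
D_+:=\partial_1+i\partial_2=2\partial_{\bar z},\qquad D_-:=\partial_1-i\partial_2=2\partial_z,
\]
so that $D_+D_-=D_-D_+=\Delta$ and $|D_+u|^2+|D_-u|^2=2|\nabla u|^2$. Finally, $-\Delta_D$ is the Dirichlet Laplacian, $\Lambda_1\leq\Lambda_2\leq\cdots$ are its eigenvalues, and its domain is
\[
W:=H^2(\Omega)\cap H^1_0(\Omega).
\]

\subsection{Main results}

The $\overline\partial$-Robin Laplacian is the operator $\RR_au:=-\Delta u$ on
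\[
\Dom(\RR_a):=\big\{u\in H^1(\Omega):\ \partial_{\bar z}u\in H^1(\Omega),\ 2\bar\nu\partial_{\bar z}u+au=0\text{ in }H^{1/2}(\partial\Omega)\big\}.
\]
Our purpose is to give a simple proof of the next theorem. It is due to Duran \cite[Theorem~1.1]{Duran}, and we state it in the precise form given by \cite[Propositions~3.3 and~3.6]{Duran}.

\begin{theorem}\label{thm:main}
Let $a>0$.
\begin{enumerate}[label=$(\roman*)$]
\item The operator $\RR_a$ is self-adjoint in $L^2(\Omega)$. It is the only self-adjoint operator with domain contained in $E(\Omega)$ that satisfies
\begin{equation}\label{eq:represent}
B_a(u,v)=\ip{\RR_au}{v}\quad\text{for all }u\in\Dom(\RR_a),\ v\in E(\Omega).
\end{equation}
\item For each $f\in L^2(\Omega)$, problem \eqref{eq:problem} has exactly one weak solution $u$. It belongs to $\Dom(\RR_a)$, and $\RR_au=f$.
\item If $\lambda\in\C\setminus\R$, then
\[
\|(\RR_a-\lambda)^{-1}f\|_{H^1(\Omega)}\leq C_\lambda(1+1/a)\|f\|\quad\text{for all }f\in L^2(\Omega).
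\]
In particular, $\RR_a$ has compact resolvent and purely discrete spectrum.
\end{enumerate}
\end{theorem}

The other main results of \cite{Duran} follow quickly in the same framework, and we include their proofs for completeness. The first corollary contains \cite[Theorems~1.2 and~1.3]{Duran}.

\begin{corollary}\label{cor:eigen}
Let $\mu_1(a)\leq\mu_2(a)\leq\cdots$ be the eigenvalues of $\RR_a$, listed with multiplicity.
\begin{enumerate}[label=$(\roman*)$]
\item For each $k\geq1$,
\[
\mu_k(a)=\min_{\substack{F\subset E(\Omega)\\ \dim F=k}}\ \max_{v\in F\setminus\{0\}}\frac{B_a(v,v)}{\|v\|^2},
\]
and these levels are attained at an orthonormal basis of eigenfunctions of $\RR_a$.
\item The function $\mu_k$ is a continuous, strictly increasing bijection of $(0,+\infty)$ onto $(0,\Lambda_k)$, and $\mu_1$ is strictly concave.
\item The function $\mu_k$ is piecewise analytic, and the set $X_k$ where it fails to be analytic is locally finite in $(0,+\infty)$. Outside $X_k$, a normalized eigenfunction $u_k(a)$ can be chosen to depend continuously on $a$ in $E(\Omega)$, and $\mu_k'(a)=\|u_k(a)\|_{\partial\Omega}^2>0$.
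\end{enumerate}
\end{corollary}

The second one contains \cite[Theorem~1.7, Proposition~1.8, and Theorem~1.9]{Duran}. Let $\RR_0$ act as $-\Delta$ on $\{u\in L^2(\Omega):\partial_{\bar z}u\in H^1_0(\Omega)\}$. Let $P$ be the orthogonal projection onto the Bergman space $A^2(\Omega):=\{u\in L^2(\Omega):\partial_{\bar z}u=0\}$, and put $P^\perp:=1-P$.

\begin{corollary}\label{cor:limits}
The following statements hold.
\begin{enumerate}[label=$(\roman*)$]
\item $\|\RR_a^{-1}-(-\Delta_D)^{-1}\|\leq C/a$. Hence, as $a\to+\infty$, $\RR_a\to-\Delta_D$ in the norm resolvent sense and $\mu_k(a)\to\Lambda_k$.
\item $\RR_0$ is self-adjoint with kernel $A^2(\Omega)$. If $\{U_k\}_k$ is an orthonormal basis of $L^2(\Omega)$ with $-\Delta_DU_k=\Lambda_kU_k$, then the functions $e_k:=\Lambda_k^{-1/2}D_-U_k$ form an orthonormal basis of $A^2(\Omega)^\perp$ with $\RR_0e_k=\Lambda_ke_k$.
\item As $a\to0^+$, $\RR_a\to\RR_0$ in the strong resolvent sense. Moreover, for $\lambda\in\C\setminus\R$,
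\[
\big\|P^\perp\big((\RR_a-\lambda)^{-1}-(\RR_0-\lambda)^{-1}\big)\big\|\leq C_\lambda a.
\]
\end{enumerate}
\end{corollary}

The accompanying statements in \cite{Duran} on the convergence of spectra are general consequences of resolvent convergence \cite[Theorems~VIII.23 and~VIII.24]{RS}.

\subsection{Relation with earlier work}

Up to a multiple of the $L^2(\Omega)$ product, the form \eqref{eq:form} was introduced by Antunes, Benguria, Lotoreichik, and Ourmi\`eres-Bonafos \cite{ABLO}. They identified the associated operator in smooth simply connected domains, by means of Cauchy integrals and pseudodifferential operators. The operator $\RR_a$ has since been used to estimate eigenvalues of quantum dot Dirac operators \cite{DMS1,DMS2}. A related work of Behrndt, Holzmann, and Stenzel is announced in \cite{Duran}; we have not seen it.

The proof of Theorem~\ref{thm:main} in \cite{Duran} has three parts. The form is studied through the $H^{-1/2}(\partial\Omega)$ trace theory of \cite{ABLO}, Cauchy integrals, and the Bergman projection. The regularity of weak solutions is then imported from the theorem of Benguria, Fournais, Stockmeyer, and Van Den Bosch \cite{BFSV} on Dirac operators, whose proof uses commutator estimates for the Cauchy projections on the circle, a bootstrap, and the boundary regularity of Riemann maps. Lastly, the $H^1(\Omega)$ bound comes from an integral identity involving the curvature of $\partial\Omega$. For later work on these Dirac operators in domains with corners, convex domains, and Lipschitz domains, see \cite{PV,Pankrashkin,BKMP}.

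We use none of those results. The idea is to extend $\nu$ to a function $N$ in $\Omega$ and to regard the left-hand side of the boundary condition,
\[
h:=\overline N D_+u+au,
\]
as a new unknown. Since $D_-D_+u=-f$, the distributions $D_-h$ and $aD_-u$ differ by an $L^2(\Omega)$ function. Applying $D_+$, we see that $\Delta h\in H^{-1}(\Omega)$. As $h$ should vanish on $\partial\Omega$, one expects $h\in H^1_0(\Omega)$, and then the missing derivative $D_-u$ is in $L^2(\Omega)$. Proposition~\ref{prop:regularity} makes this rigorous, and gives the regularity and the bound in one computation. The only elliptic theorem needed is the $H^2$ regularity of the Dirichlet Laplacian, which \cite{Duran} uses as well.

The general devices behind this argument are classical. Applying the boundary operator to a solution in order to produce a Dirichlet condition is familiar from oblique derivative problems. Lemma~\ref{lem:duality} is an instance of the transposition method \cite{LM}. The reduction of a first order regularity question to the scalar Laplacian is well known for the Maxwell system \cite{BS}. Our contribution is the test function that carries out such a reduction for \eqref{eq:problem}; we are not aware of an earlier use of it for this problem. In the corollaries, the appeal to analytic perturbation theory, the computation of $\mu_k'$, and the expression of a resolvent difference as a boundary integral follow \cite{Duran}.

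\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects standard facts about the Dirichlet problem. Section~\ref{sec:operator} contains the whole proof of Theorem~\ref{thm:main}. The two corollaries are derived in Section~\ref{sec:family}.

\begin{remark}
Beyond Lipschitz regularity of $\partial\Omega$, the proofs use only \eqref{eq:dirichlet} below and the Lipschitz continuity of $\nu$. Both hold in $\mathcal C^{1,1}$ domains (see \cite[Theorem~9.15]{GT} for the former), and therefore so do all the results above.
\end{remark}

\section{Preliminary results on the Dirichlet problem}\label{sec:prelim}

We take for granted the basic theory of $H^1(\Omega)$ (density of smooth functions, traces, Poincar\'e's inequality in $H^1_0(\Omega)$, and Rellich's theorem), and the following textbook fact \cite[Section~6.3.2, Theorem~4]{Evans}:
\begin{equation}\label{eq:dirichlet}
\Delta:W\to L^2(\Omega)\text{ is bijective, and }\|w\|_{H^2(\Omega)}\leq C\|\Delta w\|\text{ for all }w\in W.
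\end{equation}

For $u,v\in H^1(\Omega)$, the divergence theorem applied to $D_+(u\overline v)$ gives Green's formula
\begin{equation}\label{eq:green}
\ip{D_+u}{v}+\ip{u}{D_-v}=\bip{\nu u}{v}.
\end{equation}
We also have
\begin{equation}\label{eq:isometry}
\ip{D_+w}{D_+v}=\ip{D_-w}{D_-v}=\ip{\nabla w}{\nabla v}\quad\text{for }w\in H^1_0(\Omega),\ v\in H^1(\Omega),
\end{equation}
because all three terms equal $-\ip{\Delta w}{v}$ when $w\in\mathcal C_c^\infty(\Omega)$. In particular, $\|D_\pm w\|=\|\nabla w\|$ in $H^1_0(\Omega)$. Next, a function in $W$ has zero tangential derivative, which in complex notation reads
\begin{equation}\label{eq:tangential}
\bar\nu D_+w=\nu D_-w\quad\text{on }\partial\Omega,\text{ for }w\in W.
\end{equation}
To check this, add $\ip{\Delta w}{v}$ to the first equality in \eqref{eq:isometry}. By \eqref{eq:green}, the result is $\bip{\bar\nu D_+w}{v}=\bip{\nu D_-w}{v}$, and the traces of $H^1(\Omega)$ functions are dense in $L^2(\partial\Omega)$.

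The following criterion detects when an $L^2(\Omega)$ function is in $H^1_0(\Omega)$.

\begin{lemma}\label{lem:duality}
Let $h\in L^2(\Omega)$ satisfy $|\ip{h}{\Delta w}|\leq M\|\nabla w\|$ for all $w\in W$. Then $h\in H^1_0(\Omega)$ and $\|\nabla h\|\leq M$.
\end{lemma}

\begin{proof}
Since $W$ is dense in $H^1_0(\Omega)$, the Riesz theorem gives $h_0\in H^1_0(\Omega)$ with $\|\nabla h_0\|\leq M$ and
\[
\ip{h}{\Delta w}=-\ip{\nabla h_0}{\nabla w}=\ip{h_0}{\Delta w}\quad\text{for all }w\in W.
\]
By \eqref{eq:dirichlet}, $h=h_0$.
\end{proof}

\section{The operator \texorpdfstring{$\RR_a$}{Ra}}\label{sec:operator}

Throughout this section $a>0$ is fixed. We first set up the space in which weak solutions are found, then prove that they are regular, and finally deduce Theorem~\ref{thm:main}.

\subsection{The Hilbert space and the form}\label{sec:space}

Let $u,D_+u\in L^2(\Omega)$. We say that $u\in E(\Omega)$ if there is a function in $L^2(\partial\Omega)$, again denoted by $u$, such that \eqref{eq:green} holds for all $v\in H^1(\Omega)$. This boundary function is unique, and it is the usual trace if $u\in H^1(\Omega)$. The space is the same as in \cite{Duran}, because the $H^{-1/2}(\partial\Omega)$ trace used there is characterized by Green's formula. Since \eqref{eq:green} is preserved under $L^2$ limits, $E(\Omega)$ is complete for the norm
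\[
\|u\|_{E(\Omega)}^2:=\|u\|^2+\|D_+u\|^2+\|u\|_{\partial\Omega}^2.
\]

\begin{lemma}\label{lem:coercive}
Every $u\in E(\Omega)$ satisfies $\|u\|\leq C(\|D_+u\|+\|u\|_{\partial\Omega})$. Hence
\[
B_a(u,v)=\ip{D_+u}{D_+v}+a\bip{u}{v}
\]
is a scalar product on $E(\Omega)$ whose norm is equivalent to $\|\cdot\|_{E(\Omega)}$.
\end{lemma}

\begin{proof}
Take $w\in W$ with $\Delta w=u$, and put $v=D_+w$ in \eqref{eq:green}. By the trace theorem and \eqref{eq:dirichlet},
\[
\|u\|^2=\bip{\nu u}{D_+w}-\ip{D_+u}{D_+w}\leq C\big(\|u\|_{\partial\Omega}+\|D_+u\|\big)\|u\|.\qedhere
\]
\end{proof}

\subsection{Regularity of weak solutions}

Since $\nu$ is Lipschitz on $\partial\Omega$, we may fix a Lipschitz function $N:\overline\Omega\to\C$ with $N=\nu$ on $\partial\Omega$. Multiplication by $N$ is bounded in $H^1(\Omega)$.

\begin{proposition}\label{prop:regularity}
Let $f\in L^2(\Omega)$, and let $u\in E(\Omega)$ be a weak solution of \eqref{eq:problem}. Then $u\in\Dom(\RR_a)$, $\RR_au=f$, and
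\begin{equation}\label{eq:gradient}
\|\nabla u\|\leq\|D_+u\|+\frac Ca\big(\|f\|+\|D_+u\|\big).
\end{equation}
\end{proposition}

\begin{proof}
Taking $v\in\mathcal C_c^\infty(\Omega)$ in \eqref{eq:weak}, we get $D_-D_+u=\Delta u=-f$. By the product rule, the $L^2(\Omega)$ functions
\[
h:=\overline ND_+u+au\quad\text{and}\quad g:=\overline Nf-(D_-\overline N)D_+u
\]
then satisfy, in the sense of distributions,
\begin{equation}\label{eq:missing}
aD_-u=D_-h+g.
\end{equation}

\underline{Step 1: $u\in H^1(\Omega)$.} Given $w\in W$, we test \eqref{eq:weak} with
\[
v:=ND_-w\in H^1(\Omega).
\]
In $\Omega$ we have $D_+v=N\Delta w+(D_+N)D_-w$, and on $\partial\Omega$ we have $v=\bar\nu D_+w$ by \eqref{eq:tangential}. Therefore, using \eqref{eq:green} in the second line,
\begin{align*}
\ip{D_+u}{D_+v}&=\ip{\overline ND_+u}{\Delta w}+\ip{(D_-\overline N)D_+u}{D_-w},\\
\bip{u}{v}&=\bip{\nu u}{D_+w}=\ip{u}{\Delta w}+\ip{D_+u}{D_+w}.
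\end{align*}
Since $\ip{f}{v}=\ip{\overline Nf}{D_-w}$, equation \eqref{eq:weak} becomes
\[
\ip{h}{\Delta w}=\ip{g}{D_-w}-a\ip{D_+u}{D_+w}.
\]
By \eqref{eq:isometry} and Lemma~\ref{lem:duality}, $h\in H^1_0(\Omega)$ and $\|D_-h\|=\|\nabla h\|\leq\|g\|+a\|D_+u\|$. Now \eqref{eq:missing} shows that $D_-u\in L^2(\Omega)$, with
\[
\|D_-u\|\leq\|D_+u\|+\frac2a\|g\|.
\]
As $2|\nabla u|^2=|D_+u|^2+|D_-u|^2$, we conclude that $u\in H^1(\Omega)$ and that \eqref{eq:gradient} holds.

\underline{Step 2: $D_+u\in H^1(\Omega)$ and the boundary condition.} Given $w\in W$, we now test with $v:=D_-w$. By Step~1, $Nu\in H^1(\Omega)$, so \eqref{eq:green} applied to the pair $(v,Nu)$ gives, after conjugation,
\[
\bip{u}{v}=\bip{Nu}{\nu v}=\ip{Nu}{\Delta w}+\ip{D_-(Nu)}{D_-w}.
\]
Thus \eqref{eq:weak} becomes
\[
\ip{D_+u+aNu}{\Delta w}=\ip{f-aD_-(Nu)}{D_-w}.
\]
By Lemma~\ref{lem:duality}, $D_+u+aNu\in H^1_0(\Omega)$. Hence $D_+u$ belongs to $H^1(\Omega)$ and has trace $-a\nu u$, that is, $u\in\Dom(\RR_a)$.
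\end{proof}

\subsection{Self-adjointness and the resolvent}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $u,D_+u\in H^1(\Omega)$ and $v\in E(\Omega)$, then \eqref{eq:green} applied to the pair $(v,D_+u)$ gives
\begin{equation}\label{eq:green2}
B_a(u,v)=\ip{-\Delta u}{v}+\bip{\bar\nu D_+u+au}{v}.
\end{equation}
This proves \eqref{eq:represent}. In particular, the densely defined operator $\RR_a$ is symmetric, and it is positive and injective by Lemma~\ref{lem:coercive}.

Given $f\in L^2(\Omega)$, Lemma~\ref{lem:coercive} and the Riesz theorem provide $u\in E(\Omega)$ with $B_a(u,v)=\ip{f}{v}$ for all $v\in E(\Omega)$, so a weak solution exists. By Proposition~\ref{prop:regularity}, every weak solution lies in $\Dom(\RR_a)$ and solves $\RR_au=f$. Injectivity gives uniqueness, and $(ii)$ follows.

We have just seen that $\RR_a$ is surjective. Given $v\in\Dom(\RR_a^*)$, choose $u\in\Dom(\RR_a)$ with $\RR_au=\RR_a^*v$. Then $v-u\in\ker\RR_a^*=(\operatorname{Ran}\RR_a)^\perp=\{0\}$, so $\RR_a$ is self-adjoint. If another self-adjoint operator $A$ has the property in $(i)$, then each $u\in\Dom(A)$ is a weak solution with datum $Au$. Proposition~\ref{prop:regularity} gives $A\subset\RR_a$, and taking adjoints gives $A=\RR_a$. This proves $(i)$.

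Finally, let $\lambda\in\C\setminus\R$ and $u=(\RR_a-\lambda)^{-1}f$. We have $\|u\|\leq\|f\|/|\operatorname{Im}\lambda|$, $\RR_au=f+\lambda u$, and $\|D_+u\|^2\leq B_a(u,u)=\ip{\RR_au}{u}$. Hence
\begin{equation}\label{eq:energy}
\|u\|+\|\RR_au\|+\|D_+u\|\leq C_\lambda\|f\|.
\end{equation}
The estimate in $(iii)$ follows from \eqref{eq:energy} and from \eqref{eq:gradient} with datum $\RR_au$. By Rellich's theorem the resolvent is compact, and so the spectrum is purely discrete.
\end{proof}

\section{The family \texorpdfstring{$\{\RR_a\}_{a>0}$}{Ra}}\label{sec:family}

We now let $a$ vary and prove the two corollaries.

\subsection{Eigenvalues as functions of \texorpdfstring{$a$}{a}}

\begin{proof}[Proof of Corollary~\ref{cor:eigen}]
Let $\{u_k\}_k$ be an orthonormal basis of $L^2(\Omega)$ with $\RR_au_k=\mu_k(a)u_k$. By \eqref{eq:represent}, $B_a(v,u_k)=\mu_k(a)\ip{v}{u_k}$ for $v\in E(\Omega)$. Thus $\{\mu_k(a)^{-1/2}u_k\}_k$ is an orthonormal basis of $(E(\Omega),B_a)$, and
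\begin{equation}\label{eq:parseval}
B_a(v,v)=\sum_{k\geq1}\mu_k(a)|\ip{v}{u_k}|^2\quad\text{for all }v\in E(\Omega).
\end{equation}
The quotient in $(i)$ therefore has maximum $\mu_k(a)$ on $\operatorname{span}\{u_1,\dots,u_k\}$, attained at $u_k$. It is at least $\mu_k(a)$ at any nonzero vector orthogonal to $u_1,\dots,u_{k-1}$, and every $k$-dimensional subspace contains such a vector. This proves $(i)$. Taking $F\subset H^1_0(\Omega)$ and using \eqref{eq:isometry}, we get $\mu_k(a)\leq\Lambda_k$. Taking $F=\operatorname{span}\{1,z,\dots,z^{k-1}\}$, we get $\mu_k(a)\to0$ as $a\to0^+$.

For complex $a$ with $\operatorname{Re}a>0$, the forms $B_a$ are sectorial and closed by Lemma~\ref{lem:coercive}, have a common domain, and are affine in $a$. So $\{\RR_a\}$ is a self-adjoint holomorphic family of type (B) with compact resolvent. By the Rellich--Kato theorem \cite[Theorem~VII.3.9 and Remark~VII.4.22]{Kato}, there is a sequence of analytic \emph{branches} $a\mapsto(\mu(a),u(a))\in\R\times L^2(\Omega)$, defined on $(0,+\infty)$, which for each $a$ lists the eigenvalues of $\RR_a$ and an orthonormal basis of corresponding eigenfunctions. Along a branch, \eqref{eq:represent} gives
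\[
B_b(u(b)-u(a),v)=\ip{\mu(b)u(b)-\mu(a)u(a)}{v}+(a-b)\bip{u(a)}{v}\quad\text{for }v\in E(\Omega).
\]
With $v=u(b)-u(a)$, this shows that $u(b)\to u(a)$ in $E(\Omega)$ as $b\to a$. Moreover,
\[
(\mu(b)-\mu(a))\ip{u(b)}{u(a)}=(B_b-B_a)(u(b),u(a))=(b-a)\bip{u(b)}{u(a)},
\]
and hence $\mu'(a)=\|u(a)\|_{\partial\Omega}^2$. This number is positive. Otherwise $u(a)$ and $D_+u(a)$ would both be in $H^1_0(\Omega)$, and the extension of $u(a)$ by zero would be an eigenfunction of $-\Delta$ in $L^2(\R^2)$, which the Fourier transform rules out.

Fix $\alpha>0$. As the branches increase and $\RR_\alpha$ has discrete spectrum, only finitely many of them take a value at most $\Lambda_k$ on $[\alpha,+\infty)$. On that interval $\mu_k$ is the $k$-th smallest of these functions, so it is continuous and strictly increasing. Two of these analytic functions either coincide or meet in a locally finite set. Thus $\mu_k$ follows one branch between consecutive crossings, and $X_k$ is locally finite. By the identity theorem, $\mu_k$ agrees with a single branch on each component of $(0,+\infty)\setminus X_k$, and $(iii)$ follows. The limit $\mu_k(a)\to\Lambda_k$ as $a\to+\infty$ is part of Corollary~\ref{cor:limits}\,$(i)$, which is proved independently below.

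It remains to prove strict concavity. If $u$ is a normalized first eigenfunction of $\RR_a$, then
\[
\mu_1(b)\leq B_b(u,u)=\mu_1(a)+(b-a)\|u\|_{\partial\Omega}^2\quad\text{for all }b>0.
\]
By \eqref{eq:parseval} for $B_b$, equality forces $-\Delta u=\mu_1(b)u$, so that $\mu_1(b)=\mu_1(a)$ and $b=a$. Hence through each point of the graph of $\mu_1$ passes a line lying strictly above the rest of the graph. This completes the proof of $(ii)$.
\end{proof}

\subsection{Resolvent limits}

\begin{proof}[Proof of Corollary~\ref{cor:limits}]
$(i)$ Given $f\in L^2(\Omega)$, set $u:=\RR_a^{-1}f$, $w:=(-\Delta_D)^{-1}f$, and $r:=u-w$. By \eqref{eq:green2},
\[
B_a(r,v)=-\bip{\bar\nu D_+w}{v}\quad\text{for all }v\in E(\Omega).
\]
The choice $v=w$ gives $B_a(r,w)=0$, whence $\ip{f}{r}=B_a(u,r)=B_a(r,r)$. The choice $v=r$ gives, by \eqref{eq:dirichlet},
\[
B_a(r,r)\leq C\|f\|\,\|r\|_{\partial\Omega}\leq Ca^{-1/2}\|f\|\,B_a(r,r)^{1/2}.
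\]
Thus $0\leq\ip{f}{r}\leq C\|f\|^2/a$. Since $\RR_a^{-1}-(-\Delta_D)^{-1}$ is self-adjoint, its norm is at most $C/a$. Norm resolvent convergence follows from the identity $(A-\lambda)^{-1}=A^{-1}(1-\lambda A^{-1})^{-1}$, and the min-max principle for compact operators yields $|\mu_k(a)^{-1}-\Lambda_k^{-1}|\leq C/a$.

$(ii)$ Let $T$ be the operator $D_-$ with domain $H^1_0(\Omega)$. By \eqref{eq:isometry}, $T$ is closed and has closed range. By the definition of weak derivatives, $T^*=-D_+$ with domain $\{u\in L^2(\Omega):D_+u\in L^2(\Omega)\}$. Therefore $\RR_0=TT^*$, which is self-adjoint by von Neumann's theorem \cite[Theorem~V.3.24]{Kato}, and $\ker\RR_0=\ker T^*=A^2(\Omega)$. Again by \eqref{eq:isometry}, $T$ maps the orthonormal basis $\{\Lambda_k^{-1/2}U_k\}_k$ of $(H^1_0(\Omega),\|\nabla\cdot\|)$ to an orthonormal basis $\{e_k\}_k$ of $\operatorname{Ran}T=A^2(\Omega)^\perp$. Since $T^*e_k=\Lambda_k^{1/2}U_k$, we have $\RR_0e_k=\Lambda_ke_k$.

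$(iii)$ Put $K_a:=(\RR_a-\lambda)^{-1}-(\RR_0-\lambda)^{-1}$. We claim that, for $g\in L^2(\Omega)$,
\begin{equation}\label{eq:smalla}
\|K_ag\|\leq C_\lambda a\|\psi\|_{H^1(\Omega)}\quad\text{whenever }\psi:=(\RR_0-\lambda)^{-1}g\in H^1(\Omega).
\end{equation}
Indeed, let $f\in L^2(\Omega)$ and $u:=(\RR_a-\bar\lambda)^{-1}f$. By \eqref{eq:represent} and \eqref{eq:green},
\begin{align*}
\ip{f}{K_ag}&=\ip{u}{\RR_0\psi}-\ip{\RR_au}{\psi}=\ip{D_+u}{D_+\psi}-B_a(u,\psi)\\
&=-a\bip{u}{\psi}=-a\ip{D_+u}{N\psi}-a\ip{u}{D_-(N\psi)},
\end{align*}
and \eqref{eq:smalla} follows from \eqref{eq:energy}.

If $g\in A^2(\Omega)^\perp$, then $g=D_-h$ with $h\in H^1_0(\Omega)$ and $\|h\|\leq C\|g\|$. The function $w:=(-\Delta_D-\lambda)^{-1}h$ satisfies $\Delta w=-h-\lambda w\in H^1_0(\Omega)$, so $D_-w\in\Dom(\RR_0)$ and $(\RR_0-\lambda)D_-w=g$. Hence $\psi=D_-w$, and $\|\psi\|_{H^1(\Omega)}\leq C_\lambda\|g\|$ by \eqref{eq:dirichlet}. This proves $\|K_aP^\perp\|\leq C_\lambda a$. Replacing $\lambda$ by $\bar\lambda$ and taking adjoints, we get $\|P^\perp K_a\|\leq C_\lambda a$.

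Now let $g\in H^1(\Omega)$, and take $w\in W$ with $\Delta w=D_+g$. Then $g-D_-w\in A^2(\Omega)$ and $D_-w\in A^2(\Omega)^\perp$, so $Pg=g-D_-w\in H^1(\Omega)$. Since $(\RR_0-\lambda)^{-1}Pg=-Pg/\lambda$, \eqref{eq:smalla} shows that $K_aPg\to0$ as $a\to0^+$. Thus $K_ag\to0$ for every $g\in H^1(\Omega)$. As $\|K_a\|\leq2/|\operatorname{Im}\lambda|$, the same holds for every $g\in L^2(\Omega)$.
\end{proof}

\end{document}
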